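# Size- and Depth-Optimal Construction of Variational Quantum Circuit for Constrained Combinatorial Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct variational quantum circuits of asymptotically optimal size and depth for the assignment, shift scheduling, and facility location problems. The assignment case includes the constraints of the traveling salesman problem. The circuits output only feasible solutions, and every feasible solution is obtained with certainty for some choice of the parameters. For an $n\times m$ matrix of variables with feasible set $S$, they use no auxiliary qubits, $O(mn)$ gates, depth $O(\log mn)$, and at most $\log_2|S|+O(m)$ parameterized gates. We prove lower bounds that match the last three costs up to constant factors. For $n$ cities, this lowers the CNOT count of the inductive construction from about $7n^3/3$ to $(5+o(1))n^2$, and its depth from at least linear to logarithmic. The main tool is an exact implementation of a Beneš network of partial register swaps at constant amortized depth per layer, although each swap acts on a growing number of qubits.

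## I. Introduction

Routing, scheduling, and location planning lead to combinatorial optimization problems with hard constraints. The Variational Quantum Eigensolver (VQE) [2] and the Quantum Approximate Optimization Algorithm (QAOA) [3] approach such problems by tuning the angles of a Variational Quantum Circuit (VQC). When the constraints enter only through penalty terms, the circuit also outputs infeasible strings. A circuit whose output is feasible for all angles avoids this [4], [5], but requires additional gates.

Nakada, Tanahashi, and Tanaka [1] built such circuits inductively for the assignment, shift scheduling, and facility location problems. Let $m$ be the number of jobs or customers, and $n$ the number of workers or facilities. Their first two circuits use $\Theta(m^2n)$ CNOT gates. The third uses $9mn-2m$ CNOT gates and $m$ auxiliary qubits. All three have $\Theta(mn)$ parameters and depth at least linear in $n$. For permutations, Schwiering et al. [6] later showed that $O(n\log n)$ parameters suffice to reach every solution.

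We determine the optimal costs for all three problems, up to constant factors, and attain them in a single circuit for each problem. The circuit has $O(mn)$ gates, depth $O(\log mn)$, at most $\log_2|S|+O(m)$ parameterized gates, and no auxiliary qubits. To our knowledge, no earlier feasible VQC that reaches every permutation has logarithmic depth, even with auxiliary qubits.

The method first generates a solution as a list of binary words, using the still empty variable qubits as workspace. It then expands the words into one-hot form. The difficult step is to permute the words variationally in logarithmic depth. We do this by transferring the swaps to a hierarchy of registers that hold group elements. Large registers are updated rarely, and their updates run concurrently with the swaps.

Section II gives definitions and reviews related studies. Section III presents the circuits and proves their correctness. Section IV evaluates their costs and proves the lower bounds. Section V concludes. All results are analytical.

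## II. Preliminaries

### A. Feasible Quantum Circuit

Circuits start from $|0\cdots0\rangle$ and consist of single-qubit gates and CNOT gates between arbitrary pairs of qubits. They contain no intermediate measurement or reset. A *parameterized gate* is a single-qubit Pauli rotation, such as $R_x(\theta)=e^{-i\theta X/2}$, whose angle is a fixed multiple of a variational parameter. All other gates are fixed.

Let $S$ be the set of feasible solutions. As in [1], a VQC is *feasible* if its output is always supported on $S$. It is *fully feasible* if, in addition, the support equals $S$ for some parameter values. Following [6], we call a feasible VQC *exhaustive* if each element of $S$ is output with certainty for some parameter values.

An exhaustive VQC is fully feasible. Indeed, the probability of each solution is an analytic function of the parameters that is not identically zero. All these probabilities are therefore positive almost everywhere.

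Our problems have binary variables $x_{i,j}$, with rows $i=0,\dots,n-1$ and columns $j=1,\dots,m$, where $n\ge2$. They share the constraint

$$\sum_i x_{i,j}=1\quad\text{for all }j. \tag{1}$$

Column $j$ is thus described by the *word* $s_j$, the row in which it contains a one. A word has $w=\lceil\log_2 n\rceil$ bits.

### B. Related Studies on Feasible VQC

Matsuo et al. [5] generated permutation matrices by repeatedly appending a parameterized W state and repairing conflicts with controlled-SWAP (CSWAP) gates. Ref. [1] generalized this step to a forwarding operation. For assignments, the $k$th operation uses $(n-m+k-1)(k-1)$ CSWAP gates, which causes the cubic cost.

Exponentials of swaps appear as mixers in [4]. Schwiering et al. [6] showed that a product of exponentials of involutions is exhaustive if the subsequences of these involutions yield all elements of a transitive group. They gave such sequences of lengths $O(n^2)$ and at most $n\lceil\log_2n\rceil$ for permutations. Applying the exponentials one after another takes depth at least the length of the sequence. Lin et al. [7] use layers of controlled swaps between neighboring binary registers. Our circuits for assignments use the principle of [6], and for $m=n$ our parameter count has the same leading term as theirs. The improvement concerns gates and depth.

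Other studies prepare the uniform superposition of permutations, using $O(n^3)$ gates [8], $O(n^2\log n)$ gates in binary encoding [9], or sorting networks and measurement [10]. These circuits produce one fixed state and are not exhaustive.

### C. Elementary Subcircuits

A *work qubit* is in $|0\rangle$ before and after a subcircuit. We use three standard tools.

**(S1) Classical computation.** A Boolean circuit of fan-in two, size $s$, and depth $d$ can be converted to fan-out two with size $O(s)$ and depth $O(d+\log s)$ [11]. Hence $|a\rangle|b\rangle\mapsto|a\rangle|b\oplus f(a)\rangle$ can be implemented in that depth with $O(s)$ gates and work qubits. Suppose that $f$ is injective on the strings that occur, and that its inverse has a circuit with the same bounds. Then the in-place map $|a\rangle\mapsto|f(a)\rangle$ also has these bounds [12]. The function $f$ may depend on a control register.

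**(S2) Lists.** Consider $N$ integers in a range of size $R$. Their prefix sums and their sorted order have Boolean circuits of size $N\operatorname{polylog}(N+R)$ and depth $O(\log(N+R))$. The $R$-bit indicator of the values that occur has size $(N+R)\operatorname{polylog}(N+R)$ and the same depth. Appendix A gives the details.

**(S3) Selective rotation.** Place $R_x(\phi)$ between two Hadamard gates controlled by a flag $f$. A target in $|0\rangle$ becomes $R_x(\phi)|0\rangle$ if $f=0$, and remains $|0\rangle$ up to a phase if $f=1$. This uses one parameterized gate. Each controlled Hadamard gate is a CNOT gate conjugated by a fixed gate on the target.

## III. Parallel Construction of Feasible VQC

Subsections III-A and III-B develop two components. Subsections III-C to III-E apply them to the three problems. Throughout, $n_0$ is a sufficiently large absolute constant.

### A. Network of Partial Swaps in Logarithmic Depth

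Consider $m\ge2$ words of $w$ bits at positions $0,\dots,m-1$. For a permutation $g$, let $\rho(g)$ move the word at position $a$ to position $g(a)$.

Put $r=\lceil\log_2m\rceil$ and $T=2r-1$. Let $d(1),\dots,d(T)$ be the sequence $0,1,\dots,r-1,\dots,1,0$. Layer $t$ consists of all transpositions of two positions that differ exactly in bit $d(t)$. We call these transpositions *switches*. This is the Beneš network of arbitrary size [13], [14]. It has at most $m\log_2m+m/2$ switches, and a suitable subset of them realizes any given permutation (Appendix B). Define

$$B=B_T\cdots B_1,\qquad B_t=\prod_{\sigma\in\text{layer }t}\exp\!\big(-i\theta_{t,\sigma}\,\rho(\sigma)/2\big). \tag{2}$$

The operator $B$ is always a linear combination of word permutations. With angles in $\{0,\pi\}$, it equals any prescribed $\rho(g)$ up to a phase.

Each factor in (2) acts on $2w$ qubits. A layer-by-layer implementation therefore has depth of order $\log m\cdot\log w$. The following construction removes the second factor. It combines the uniform group register of generalized phase estimation [15] with a dyadic schedule modeled on the oblivious simulation of Pippenger and Fischer [16].

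**Windows.** For a level $k\ge0$ and a center $c\in2^k\mathbb Z$, the *window* $W_k(c)$ is the set of layers $t$ with $|t-c|<2^k$. The switches in a window connect the positions into components, which we call *blocks*. The group generated by these switches is the product of the symmetric groups of the blocks. A window contains fewer than $2^{k+1}$ layers, and each layer changes one bit of a position. Each block therefore has at most $2^{2^{k+1}-1}$ positions.

Let $\Lambda=w+r$. Let $K\ge0$ be the largest integer with $2^{K+1}\le\frac13\log_2\Lambda$, or $K=0$ if there is none. We use levels $0,\dots,K$. Then

$$2^K=\Theta(\log\Lambda),\qquad\text{and all blocks have size }O(\Lambda^{1/3}). \tag{3}$$

Let a clock $\tau$ run along the real line. The *current* window of level $k$ is the one whose center is nearest to $\tau$, and $G_k$ denotes its group. It changes from $W_k(c)$ to $W_k(c+2^k)$ at $\tau=c+2^{k-1}$. At that moment, the center of level $k+1$ is whichever of $c$ and $c+2^k$ is a multiple of $2^{k+1}$. This gives the *nesting property*: the old and new windows of level $k$ both lie in the current window of level $k+1$.

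For $\tau\le-2^{K+1}$ and $\tau\ge T+2^{K+1}$, all current windows are empty. The clock only needs to run between these times.

**Gates.** Each nonempty window has its own register. It stores an element of the window's group as one permutation matrix per block. Initially, all registers are prepared in parallel in the uniform superposition over their groups. A block of size $\kappa$ needs $O(\kappa^3)$ gates [8]. Two kinds of operations then follow in clock order. We write $g_k$ for the content of the current register of level $k$.

1. *Layer operation at $\tau=t$, for $t=1,\dots,T$.* The current window of level 0 is $\{t\}$, so its register holds a $2\times2$ matrix for each switch $\sigma$. Apply $\exp(-i\theta_{t,\sigma}X^{\otimes4}/2)$ to the four qubits of this matrix. This is one $R_x$ gate conjugated by CNOT gates.

2. *Update of level $k$, at odd multiples of $2^{k-1}$.* Let $g_k'$ be the content of the register of the new window. If $k<K$, replace $g_{k+1}$ by $g_k'^{-1}g_kg_{k+1}$. If $k=K$, apply $\rho(g_K'^{-1}g_K)$ to the words. The new register then becomes current.

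Finally, the preparation of all registers is reversed in parallel.

**Proposition 1.** *This circuit implements $B$ exactly on every input. It has depth $O(\Lambda)$, uses $O(m\Lambda^3)$ gates and work qubits, and contains one parameterized gate per switch.*

*Proof of correctness.* Define the linear map

$$\Phi|\psi\rangle=\frac{1}{\sqrt{|G_0|\cdots|G_K|}}\sum_{g_0\in G_0,\dots,g_K\in G_K}|g_0,\dots,g_K\rangle\otimes\rho(g_0g_1\cdots g_K)^{-1}|\psi\rangle. \tag{4}$$

We claim the following invariant. The current registers and the words are in the state $\Phi|\psi\rangle$, where $|\psi\rangle$ is the input acted on by the layers passed so far. Every other register is in its uniform state and is unentangled. This holds initially because all current groups are trivial.

In a layer operation, $X^{\otimes4}$ exchanges the two $2\times2$ permutation matrices. It thus maps $|g_0\rangle$ to $|\sigma g_0\rangle$. Substituting $g_0\to\sigma g_0$ in (4) gives $X^{\otimes4}\Phi=\Phi\rho(\sigma)$. Both operators are involutions, so the same relation holds for their exponentials. The operation therefore replaces $|\psi\rangle$ by $B_t|\psi\rangle$.

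In an update with $k<K$, put $\tilde g=g_k'^{-1}g_kg_{k+1}$. By nesting, $g_k$ and $g_k'$ belong to $G_{k+1}$. For fixed $g_k$ and $g_k'$, the element $\tilde g$ therefore runs through $G_{k+1}$ exactly once. Since $g_kg_{k+1}=g_k'\tilde g$, the state of the words in each term is

$$\rho(g_0\cdots g_{k-1}\,g_k'\,\tilde g\,g_{k+2}\cdots g_K)^{-1}|\psi\rangle .$$

This does not depend on $g_k$. The old register factors out in its uniform state, and the remaining state is (4) for the new window. For $k=K$, the same conclusion follows from

$$\rho(g_K'^{-1}g_K)\,\rho(g_0\cdots g_K)^{-1}=\rho(g_0\cdots g_{K-1}g_K')^{-1}.$$

At the end, all current groups are trivial again. The words have then undergone $B$, and the last step returns all registers to zero.

*Proof of the costs.* Left multiplication permutes the rows of a permutation matrix. An update therefore consists of two steps, controlled by $g_k$ and by $g_k'$, each of which permutes strings of some length $\omega$ within blocks.

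On a block of size $\kappa$, such a step is a Boolean matrix product. It has size $O(\kappa^2\omega)$, and its inverse uses the transposed control matrix. By (S1), it can be done in place in depth $O(\log(\kappa\omega))$. For $k<K$, both $\kappa$ and $\omega$ are at most $2^{2^{k+2}}$. For $k=K$, we have $\omega=w$ and $\log w=O(2^K)$ by (3). Hence every update of level $k$ has depth $O(2^k)$. Each update receives its own work qubits.

Give an update of level $k$ the time slot of radius $2^k/8$ around its clock time. Give a layer operation the slot of radius $1/8$. Two operations can share a qubit only in the following cases.

| Operations | Distance of clock times | Sum of radii |
|---|---|---|
| Two updates of level $k$ | at least $2^k$ | $2^k/4$ |
| Updates of levels $k$ and $k+1$ | at least $2^k/2$ | $3\cdot2^k/8$ |
| Layer operation and update of level 0 | at least $1/2$ | $1/4$ |

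In each case the slots are disjoint and follow the clock order. Let one clock unit correspond to a sufficiently large constant number of gate layers. Every operation then fits in its slot, and the concurrent execution equals the sequential one. Its depth is $O(T+2^K)=O(\Lambda)$. By (3), preparing the registers also takes depth $O(\Lambda)$.

There are $O(\Lambda)$ updates and registers in total, because level $k$ is updated once every $2^k$ clock units. Each costs $O(m\Lambda^{4/3})$ gates and qubits. ∎

### B. Conversion from Words to One-hot Columns

An in-place conversion with a linear number of gates is given in [17], and one of depth $O(\log^2n)$ in [18]. We need logarithmic depth on the $n$ qubits of a column alone.

Let $L$ be the power of two with $w\le L<2w$. Write each row index as $\beta L^2+aL+b$ with $0\le a,b<L$, and label its qubit $(\beta,a,b)$. Qubits with the same $\beta$ form a *tile*. A qubit is a *border* qubit if $a=0$ or $b=0$, and an *interior* qubit otherwise. There are $O(n/\log n)$ border qubits. The input word is stored in $w$ interior qubits, and all other qubits are zero.

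The first step replaces the word $s=(\beta,a,b)$ by a code on the border. If $s$ labels a border qubit, the code has a single one there. Otherwise it has ones at $(\beta,a,0)$ and $(\beta,0,b)$. These qubits exist even in an incomplete last tile, because their indices are smaller than $s$.

The second step applies a *merge gate* for each interior qubit $t=(\beta,a,b)$, with $u=(\beta,a,0)$ and $v=(\beta,0,b)$. The gate writes $uv$ into $t$ and then applies CNOT gates from $t$ to $u$ and to $v$. It maps $|u,v,t\rangle=|110\rangle$ to $|001\rangle$ and fixes $|000\rangle$, $|010\rangle$, and $|100\rangle$. The target starts in $|0\rangle$, so the three-CNOT Margolus gate [19] computes $uv$ without a phase error. A merge gate thus costs five CNOT gates.

**Proposition 2.** *For $n\ge n_0$, a word can be converted into its one-hot column on $n$ qubits with $O(n)$ gates, depth $O(\log n)$, and at most $5n+O(n/\log n)$ CNOT gates.*

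*Proof.* The numbers $\beta,a,b$ are bit fields of $s$. Decode each of them into one-hot form. Every border bit is an AND of at most three of the resulting bits.

Conversely, the OR of the border bits of each tile gives $\beta$ in one-hot form. The ORs across tiles give $a$ and $b$, with the all-zero string standing for the value 0. Encoding these three strings in binary takes $O(wn/L^2+L\log L)$ gates.

Both directions therefore have size $O(n/\log n)$ and depth $O(\log n)$. By (S1), the first step can be done in place. For $n\ge n_0$, the interior supplies enough work qubits, and it is entirely zero afterward.

If $s$ is interior, exactly one merge gate acts nontrivially, and it leaves a single one at $s$. If $s$ is on the border, none acts nontrivially. Merge gates with the same value of $b-a \bmod (L-1)$ act on disjoint qubits, so $L-1$ rounds suffice. ∎

### C. Fully Feasible VQC for Assignment-type Constraint

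In the assignment problem, $m\le n$, and (1) is supplemented by

$$\sum_jx_{i,j}\le1\quad\text{for all }i. \tag{5}$$

Equivalently, the words are distinct. The circuit prepares a superposition of increasing lists $s_1<\dots<s_m$, applies $B$, and converts the words into columns. For $m=n$, the increasing list is fixed. For $m=1$, the operator $B$ is omitted.

**Encoding of increasing lists.** Put $s_0=-1$ and $\gamma_j=s_j-s_{j-1}-1$. Increasing lists correspond to gaps $\gamma_j\ge0$ with $\sum_j\gamma_j\le n-m$.

Let $q$ be the largest power of two not exceeding $\max\{1,(n-m)/m\}$. As in Golomb coding [20], write $\gamma_j=qh_j+l_j$ with $0\le l_j<q$. Because $m(q-1)\le n-m$, every vector $l$ is allowed. The remaining condition is

$$\sum_jh_j\le H,\qquad H=\Big\lfloor\frac{n-m-\sum_jl_j}{q}\Big\rfloor,\qquad 0\le H<2m. \tag{6}$$

For given $l$, the solutions $h$ correspond to the strings with $m$ ones and $H$ zeros, through

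$$z=0^{h_1}1\,0^{h_2}1\cdots0^{h_m}1\,0^{H-\sum_jh_j}.$$

Call a string *terminal* if it contains $m$ ones or $H$ zeros and no proper prefix does. Every $u\in\{0,1\}^{3m}$ has exactly one terminal prefix. Every terminal string extends to exactly one $z$, since only one kind of symbol remains to be added. Every $z$ arises in this way. Increasing lists are therefore in bijection with pairs $(l,v)$, where $v$ is terminal for $l$.

**Gates.**

1. Apply independent $R_x$ rotations to the $m\log_2q$ qubits of $l$ and to $3m$ qubits $u_1,\dots,u_{3m}$. Let $\alpha_k$ be the angle on $u_k$.
2. Compute flags $\mu_k$, where $\mu_k=1$ if $u_1\cdots u_{k-1}$ contains at least $m$ ones or at least $H$ zeros.
3. Apply $R_x(-\alpha_k)$ to $u_k$, controlled by $\mu_k$.
4. Erase the flags by repeating step 2.
5. Replace $(l,u)$ in place by the corresponding increasing list.
6. Apply $B$ by Proposition 1, and convert all words in parallel by Proposition 2.

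**Proof of exhaustiveness.** Grouping the strings $u$ by their terminal prefix, the state after step 1 is

$$\sum_l\ \sum_{v\text{ terminal}}c_{l,v}\,|l\rangle|v\rangle\otimes\bigotimes_{k>|v|}R_x(\alpha_k)|0\rangle. \tag{7}$$

Here $c_{l,v}$ is the product of the amplitudes of the bits of $l$ and $v$. In each term, $\mu_k=1$ exactly when $k>|v|$, regardless of the last factor. Step 3 therefore turns that factor into zeros, and step 4 erases the flags exactly.

After step 5, the state is a superposition of increasing lists. Angles in $\{0,\pi\}$ select any one of them. The operator $B$ keeps the words distinct and can put them in any order. The VQC is thus feasible and exhaustive.

**Resources.** The flags are obtained from prefix sums. In step 5, we first complete $v$ to $z$, which requires only $H$, the flags, and the number of ones in $v$. Sorting then gives the positions $p_1<\dots<p_m$ of the ones of $z$, and

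$$s_j=j-1+q(p_j-j)+l_1+\dots+l_j.$$

In the inverse direction, the gaps give $l$ and $h$, and prefix sums give the $p_j$. Their indicator in a range of size $3m$ gives $z$. Clearing the bits after the terminal prefix gives $u$.

By (S1), (S2), and Proposition 1, everything before the conversion takes depth $O(\log n)$ and $m\operatorname{polylog}n$ gates and qubits. For $n\ge n_0$, these qubits fit among the $mn$ variable qubits, which are otherwise still zero. The finitely many instances with $n<n_0$ use the circuit of [1]. It has no auxiliary qubits, and it is exhaustive because each of its W states can be set to any one-hot string.

### D. Fully Feasible VQC for Shift-scheduling type Constraint

In the shift scheduling problem, $m\le n$, there are additional variables $y_i$, and (1) is supplemented by

$$\sum_jx_{i,j}\le y_i\quad\text{for all }i. \tag{8}$$

Let $f_i$ be the OR of row $i$. Then (8) says that $x$ satisfies (5) and that $y_i\ge f_i$.

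We prepare $x$ as in Subsection III-C. We apply the selective rotation (S3) to $y_i$ with flag $f_i$ and angle $\phi_i$, and then flip $y_i$ if $f_i=1$. A used row receives $y_i=1$, and an unused row receives $R_x(\phi_i)|0\rangle$. The VQC is therefore feasible, and angles $\phi_i\in\{0,\pi\}$ show that it is exhaustive.

The gates controlled by $f_i$ can be implemented in two ways.

The first way applies to all sizes. Each of the three controlled gates is an $m$-control NOT gate up to fixed single-qubit gates. Such a gate has a circuit with $O(m)$ gates and depth $O(\log m)$, using two borrowed qubits in an arbitrary state that are restored afterward [21], [22]. No borrowing is needed for $m\le2$. Row $i$ borrows from row $i+1 \bmod n$, so all rows are handled in three rounds. The total is $O(mn)$ gates and depth $O(\log mn)$.

The second way computes all $f_i$ from the words by (S2), before the conversion, and erases them after use. It takes depth $O(\log mn)$ and $(m+n)\operatorname{polylog}(m+n)$ gates and work qubits. For a suitable absolute constant $c$, this number is $O(mn/\log mn)$ whenever

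$$\min\{m,n\}\ge(\log_2mn)^c. \tag{9}$$

For all sufficiently large instances satisfying (9), the work qubits therefore fit among the variable qubits.

### E. Fully Feasible VQC for Facility-location type Constraint

In the facility location problem, $m$ is arbitrary, and (1) is supplemented by

$$x_{i,j}\le y_i\quad\text{for all }i,j. \tag{10}$$

The words are now unrestricted in $\{0,\dots,n-1\}$, and (10) again reads $y_i\ge f_i$.

Each word is generated from its most significant bit downward. A bit must be zero exactly when the corresponding bit of $n-1$ is zero and all higher bits agree with those of $n-1$. We maintain this agreement in a chain of flags, at constant cost per bit, and apply (S3) to each bit. The flags depend only on the finished bits and are erased in reverse order.

This takes $O(w)$ gates and work qubits per column, including $w$ parameterized gates. Proposition 2 then converts the words. For $n<n_0$, each column is instead prepared as a parameterized W state [5] with $O(1)$ gates. The variables $y_i$ are set as in Subsection III-D, by either method.

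No word exceeds $n-1$, and angles in $\{0,\pi\}$ produce any list of words together with any $y\ge f$. The VQC is thus feasible and exhaustive.

### F. Remarks on Other Constraints

Proposition 1 does not require the words to be distinct. It therefore also covers prescribed loads $\sum_jx_{i,j}=c_i$, which occur in graph partitioning. We start from a fixed list containing $c_i$ copies of $i$ and apply $B$. For $n\ge\max\{n_0,(\log_2m)^4\}$, this gives an exhaustive VQC with $O(mn)$ gates, depth $O(\log mn)$, and no auxiliary qubits.

Proposition 1 also holds for arbitrary input states. For $m=n$, undoing the conversion, applying $B$, and converting again yields a QAOA mixer on permutation matrices. It has $O(n^2)$ gates and depth $O(\log n)$. With suitable angles, one application maps any given permutation to any other.

If binary encoding is preferred, the conversion can be omitted. Permutations are then reached with $O(n\log^3n)$ gates and qubits in depth $O(\log n)$.

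## IV. Circuit Costs

Table I compares the two constructions. Depth is not tabulated in [1]. The entries below follow because, for $m\ge2$, one qubit of its assignment and shift scheduling circuits takes part in at least $n-1$ CSWAP gates. Its facility location circuit has qubits that take part in $m$ and in $n$ such gates.

**Table I.** Costs of fully feasible VQCs. The $o(1)$ terms refer to $n\to\infty$. Starred entries assume (9), and are $O(mn)$ otherwise.

| Problem | Resource | Inductive [1] | Proposed |
|---|---|---|---|
| Assignment | Auxiliary qubits | $0$ | $0$ |
| | CNOT gates | $\approx\frac72m^2n-\frac76m^3$ | $(5+o(1))mn$ |
| | Depth | $\Omega(n)$ | $O(\log n)$ |
| | Parameterized gates | $\Theta(mn)$ | $m\log_2n+O(m)$ |
| Shift scheduling | Auxiliary qubits | $0$ | $0$ |
| | CNOT gates | $\approx\frac72m^2n-\frac76m^3$ | $(5+o(1))mn$ \* |
| | Depth | $\Omega(n)$ | $O(\log n)$ |
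| | Parameterized gates | $\Theta(mn)$ | $m\log_2n+n+O(m)$ |
| Facility location | Auxiliary qubits | $m$ | $0$ |
| | CNOT gates | $9mn-2m$ | $(5+o(1))mn$ \* |
| | Depth | $\Omega(m+n)$ | $O(\log mn)$ |
| | Parameterized gates | $\Theta(mn)$ | $m\log_2n+n+O(m)$ |

**Theorem 1.** *Each of the three problems has, for all admissible $m$ and $n$, an exhaustive VQC without auxiliary qubits that has $O(mn)$ gates, depth $O(\log mn)$, and at most $\log_2|S|+O(m)$ parameterized gates. For the assignment problem, it has at most $5mn+O(mn/\log n)$ CNOT gates. The same CNOT bound holds for the other two problems under (9).*

*Proof.* Section III establishes exhaustiveness, size, and depth. In the cases of the last two claims, all steps other than the conversion use $O(mn/\log n)$ gates. Proposition 2 then gives the CNOT bound.

It remains to count parameterized gates. For $n<n_0$ there are $O(m)$ of them, so let $n\ge n_0$. A controlled rotation uses two. Steps 1–5 of Subsection III-C therefore use $m\log_2q+9m\le m\log_2(n/m)+9m$. Adding the switches of $B$ gives at most $m\log_2n+10m$. On the other hand,

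$$|S|=\binom nm\,m!\ge(n/e)^m.$$

Shift scheduling adds $n$ parameterized gates and multiplies $|S|$ by $2^{n-m}$. Facility location uses $mw+n$ such gates. Each of its $n^m$ lists of words leaves at least $n-m$ rows unused, so $|S|\ge n^m2^{n-m}$. In all cases the count is at most $\log_2|S|+O(m)$. ∎

The following bounds use standard light-cone and dimension arguments. They hold even when auxiliary qubits are allowed.

**Theorem 2.** *For each of the three problems, every fully feasible VQC has at least $mn-1$ CNOT gates and depth at least $\frac12\log_2\max\{m,n\}$. Every exhaustive VQC has at least $\log_2|S|$ parameterized gates.*

*Proof.* Say that two variables *conflict* if there is a value for each that occurs in $S$, but the two values never occur together. In an output with support $S$, conflicting variables are statistically dependent.

Any two variables of a column conflict. Under (5) or (8), so do any two variables of a row. Under (10), $y_i$ conflicts with every variable of row $i$. All $x_{i,j}$ thus lie in one component of the conflict graph. Qubits in different components of the graph formed by the CNOT gates give independent outcomes. That graph must therefore connect the $mn$ qubits $x_{i,j}$, which requires $mn-1$ edges.

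In depth $D$, an output qubit depends on at most $2^D$ input qubits, and each input qubit influences at most $2^D$ outputs. Outputs with no common input are independent. Each variable therefore conflicts with fewer than $4^D$ others. A column gives $4^D\ge n$. For facility location, the variable $y_0$ also gives $4^D\ge m$. In the other two problems, $m\le n$.

Finally, each parameterized gate is a linear combination of the identity and a fixed Pauli operator. With $P$ such gates, all output states lie in a fixed space of dimension at most $2^P$. An exhaustive VQC outputs $|S|$ mutually orthogonal states, so $2^P\ge|S|$. ∎

The size and depth in Theorem 1 are therefore optimal up to constant factors. The number of parameterized gates is optimal up to a factor $1+O(1/\log n)$.

The constants in the depth bound and the threshold $n_0$ are large. When logarithmic depth is not required, Appendix C gives a simpler circuit for $m=n$ with explicit gate counts.

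## V. Summary and Discussion

We have constructed exhaustive VQCs for the assignment, shift scheduling, and facility location problems that are simultaneously optimal in gate count, depth, and number of parameterized gates, up to constant factors. They use only the qubits of the problem variables. The depth bound rests on the exact implementation of a network of partial swaps at constant amortized depth per layer.

Several questions remain. The leading constant of the CNOT count lies between 1 and 5 in the cases covered by Theorem 1, and its value is open. Our bounds assume all-to-all connectivity. The circuits also generate a different family of superpositions from those of [1], with fewer parameters. Exhaustiveness guarantees that the optimum is representable, but it does not show that an optimizer will find it. We have performed no numerical experiments and make no claim about training performance.

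## Appendix A. Sorting, Prefix Sums, and Indicators

There are sorting networks on $N$ keys with $O(\log N)$ comparator layers [23]. We implement each comparator bit by bit, starting from the most significant bit. A three-valued state records whether the keys are equal so far and, if not, which is smaller. The cell for bit $i$ in layer $t$ depends only on bit $i$ of layer $t-1$ and on the state from bit $i-1$ of layer $t$. Its depth is therefore $O(t+i)$. Keys of $\omega$ bits are thus sorted in size $O(N\omega\log N)$ and depth $O(\omega+\log N)$.

Prefix sums have a network of $O(N)$ additions in $O(\log N)$ layers [24]. The same argument applies to ripple-carry adders, starting from the least significant bit.

For the indicator, sort the keys $(s,0)$ of the given values together with a probe $(i,1)$ for each of the $R$ possible values. Mark the probe $(i,1)$ if its predecessor is $(i,0)$. A second sort, first by the tag and then by the value, carries the marks to fixed positions.

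## Appendix B. Realization of All Permutations

We recall the argument of [13], [14], by induction on $r$ for all $m\le2^r$. The case $r=1$ is immediate.

The outer layers pair the positions $2a$ and $2a+1$. The inner layers form two networks of the same type, on the $\lceil m/2\rceil$ even positions and on the $\lfloor m/2\rfloor$ odd positions.

Given a permutation, form a bipartite multigraph on the input pairs and the output pairs, with one edge per word. For odd $m$, the last position on each side counts as a vertex by itself. The graph consists of even cycles and, for odd $m$, one path between these two vertices. This path has an odd number of edges because its ends lie on opposite sides.

Label the edges alternately "even" and "odd," starting the path with "even." Each pair then has one word of each label, and an unpaired position has an even word. The first layer sends each word to the inner network named by its label. By induction, that network carries the word to its output pair. The last layer puts it in its position.

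## Appendix C. Number of CNOT Gates for Moderate Sizes

Let $m=n\ge3$. Number the qubits of a column from 1 to $n$, and use words in $\{1,\dots,n\}$ with $w'=\lceil\log_2(n+1)\rceil$ bits. Store bit $k$ in qubit $2^k$, and start from the list $1,\dots,n$.

For each switch, prepare qubit 3 of one of its columns in $|+\rangle$. Apply a swap of the two words controlled by this qubit, then $R_x(\theta)$ on it, and then the controlled swap again. This realizes $\exp(-i\theta X\otimes\rho(\sigma)/2)$. The control remains in $|+\rangle$, and the words undergo the required factor of (2). With seven CNOT gates per CSWAP gate, as in [1], a switch costs $14w'$ CNOT gates.

We convert the words by doubling, as in [17]. For $k=1,\dots,w'-1$ in turn, apply a merge gate to the qubits $(a,\,2^k,\,2^k+a)$ for every $1\le a<2^k$ with $2^k+a\le n$. Before round $k$, the qubits below $2^k$ contain a single one at $s\bmod2^k$, or none if this residue is zero. Each round extends this property by one bit, so the final column is one-hot. There are $n-w'$ merge gates per column.

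The resulting exhaustive VQC has no auxiliary qubits, and its CNOT count is at most

$$14w'\lfloor n/2\rfloor\big(2\lceil\log_2n\rceil-1\big)+5n(n-w'). \tag{11}$$

The corresponding bound of [1] is $7n^3/3-5n^2/2+n/6$. Evaluating the two formulas gives the following values.

| $n$ | 8 | 16 | 32 | 64 |
|---|---|---|---|---|
| Bound of [1] | 1,036 | 8,920 | 73,904 | 601,440 |
| Bound (11) | 1,280 | 4,800 | 16,256 | 52,736 |
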